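\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\N}{\mathcal N}

\begin{document}

\title{Optimal Stability of Bernstein's Theorem for Random Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let two independent random vectors in $\R^d$ have a sum and a difference that are $\epsilon$-dependent in the uniform metric for characteristic functions. The largest possible distance of such vectors from Gaussian vectors with a common covariance matrix is shown to be of order $\min\{1,\epsilon\ln(2d)\}$, with absolute constants and for all $d$ and $\epsilon$. Earlier bounds had constants that depend on the distributions and grow at least cubically in $d$. In the total variation and Hellinger metrics the logarithm disappears: the distance from the Gaussian family is equivalent to the dependence of the sum and difference, uniformly in $d$. A soft doubling argument then gives a dimension-free stability bound for the entropy power inequality with equal weights. No moment assumptions are needed.
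\end{abstract}

\section{Introduction}

Gaussian vectors are singled out by a property that goes back to Kac~\cite{Kac} and Bernstein~\cite{Bern}; see~\cite{GO} for vectors.

\begin{theorem}\label{thm:B}
Let $X_1,X_2$ be independent random vectors in $\R^d$ such that $X_1+X_2$ is independent of $X_1-X_2$. Then both vectors are Gaussian, and their covariance matrices agree.
\end{theorem}

Theorem~\ref{thm:B} drives the doubling proofs of Gaussian optimality in information theory~\cite{GN}. Mahvari and Kramer~\cite{MK} showed that a stable version lets such proofs proceed without knowing that an optimizer exists. This paper determines how stable the theorem is, and how the answer depends on $d$.

\subsection{Stability of Bernstein's Theorem}

Write $f_U(t)=\E[e^{jt^TU}]$ for the characteristic function (c.f.) of $U$, where $j=\sqrt{-1}$. As in~\cite{KY,MK}, call $U$ and $V$ \emph{$\epsilon$-dependent} if
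\[
|f_{U,V}(s,t)-f_U(s)f_V(t)|\le\epsilon\quad\text{for all }s,t.
\]
Consider independent $X_1,X_2$ in $\R^d$, with c.f.s $f_1,f_2$, whose sum and difference are $\epsilon$-dependent. Define
\[
\Delta(d,\epsilon)=\sup_{X_1,X_2}\;\inf_{\Phi_1,\Phi_2}\;\max_{i=1,2}\;\sup_{t\in\R^d}|f_i(t)-\Phi_i(t)|,
\]
where the outer supremum is over all such pairs and $\Phi_1,\Phi_2$ are Gaussian c.f.s with a common covariance matrix. For $d=1$, and without requiring a common variance, Klebanov and Yanushkyavichyus~\cite{KY} proved that this quantity has order $\epsilon$.

\subsection{Multivariate Stability}

Gabovi\v{c}~\cite{Gab} treated vectors in the L\'evy metric, under a side condition and with an iterated-logarithm rate. The main stability theorem of Mahvari and Kramer~\cite[Thm.~10]{MK} gives $|f_i-\Phi_i|\le\tilde C\epsilon$ for $\epsilon$ below a threshold. Their proof yields $\tilde C\ge720d^2(d+1)$, and both $\tilde C$ and the threshold depend on the distributions of $X_1,X_2$. It therefore does not bound $\Delta(d,\epsilon)$. Their later extension to Ghurye--Olkin linear forms~\cite{MK2} has the same features.

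There is a parallel theory for quantum states. Cuesta's stability bounds~\cite{Cuesta} grow with the dimension. Recently, Bri\"et, Castro-Silva, Walter and Witteveen~\cite{BCWW} proved dimension-free robustness of Gaussianity tests for pure states; see also the concurrent papers~\cite{Iyer,Rad}. The basic test in~\cite{BCWW} checks whether two \emph{identical} copies are invariant under \emph{all} rotations. Bernstein's hypothesis instead concerns two different distributions and a single rotation.

\subsection{Results}

The natural conjecture is that the distance to the Gaussian family is at most $C\epsilon$ for an absolute constant $C$. We disprove this for the c.f.\ metric and prove it for two other metrics.
\begin{itemize}
\item For all $d\ge1$ and $\epsilon>0$, Theorems~\ref{thm:upper} and~\ref{thm:lower} give
\begin{equation}\label{eq:main}
c\min\{1,\epsilon\ln(2d)\}\le\Delta(d,\epsilon)\le C\min\{1,\epsilon\ln(2d)\}
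\end{equation}
with absolute constants $c,C>0$.
\item If dependence and distance are both measured in total variation, or both in the Hellinger metric, then the bound $C\epsilon$ holds in every dimension (Theorem~\ref{thm:free}).
\item The deficit in the entropy power inequality with equal weights controls the squared Hellinger distance to the Gaussian family, again in every dimension (Theorem~\ref{thm:epi}).
\end{itemize}
The proof of \eqref{eq:main} is elementary. It first approximates $f_i$ on each line through the origin, and then fits the lines together by convex duality. The dimension-free results combine the method of~\cite{BCWW} with two further steps. A spectral gap for $SO(3)$ takes us from one rotation to all rotations, and an $L^1$ inequality turns a square-root rate in total variation into a linear one.

\subsection{Organization}

Sec.~\ref{sec:prelim} fixes notation. Sec.~\ref{sec:lemmas} collects the lemmas, whose longer proofs are in the appendices. Sec.~\ref{sec:theorems} states and proves the stability theorems. Sec.~\ref{sec:epi} treats the entropy power inequality, and Sec.~\ref{sec:concl} lists what remains open.

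\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Notation}

The letters $c,C$ denote positive absolute constants that may change from line to line, and $O(x)$ has modulus at most $Cx$. ``Small'' means below an absolute constant. The Euclidean norm is $|t|$, and $e_1,e_2,\dots$ are the standard basis vectors. Entropies are in nats. We put
\[
X_\pm=\frac{X_1\pm X_2}{\sqrt2},\qquad k_d=\Big\lceil\log_2\Big(1+\frac{d(d+1)}2\Big)\Big\rceil\le2\log_2(2d).
\]
An $n\times n$ matrix acts on $n$-tuples of vectors in $\R^d$ by forming linear combinations. In this way $O(n)$ acts unitarily on $L^2(\R^{nd})$, and we write $U_R$ for the action of $R$. The reflection $x\mapsto x-2(r^Tx)r$ along a unit vector $r\in\R^n$ is $\sigma_r$. We abbreviate $\sigma=\sigma_r$ for $r=(1,1,-1,-1)^T/2$.

\subsection{Characteristic Functions and Distances}

For independent $X_1,X_2$, the sum and difference are $\epsilon$-dependent exactly when
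\begin{equation}\label{eq:E}
|f_1(s+t)f_2(s-t)-f_1(s)f_2(s)f_1(t)f_2(-t)|\le\epsilon\quad\text{for all }s,t\in\R^d.
\end{equation}
We will use the elementary bound
\begin{equation}\label{eq:exp}
|e^{-x}-e^{-y}|\le e^{-1}|\ln(x/y)|,\qquad x,y>0.
\end{equation}

For distributions $P,\tilde P$ with densities $p,\tilde p$ relative to a common measure, let
\[
\rho_1(P,\tilde P)=\|p-\tilde p\|_1,\qquad\rho_2(P,\tilde P)=\|\sqrt p-\sqrt{\tilde p}\|_2
\]
be the total variation and Hellinger metrics. A random vector in an argument stands for its distribution. Both metrics obey the data processing inequality, are subadditive over products, and are jointly lower semicontinuous under weak convergence. Moreover,
\begin{equation}\label{eq:compare}
\sup_t|f_P(t)-f_{\tilde P}(t)|\le\rho_1,\qquad\rho_2^2\le\rho_1\le2\rho_2,\qquad\rho_2^2\le D(P\|\tilde P).
\end{equation}

\subsection{Gaussian Vectors}

Gaussian distributions $\N(m,Q)$ may be degenerate. Let $\gamma=\N(0,I_d)$, with density $\phi$. For $|a|\le1$ and $Z\sim\gamma$, the operator $M_au(x)=\E[u(ax+\sqrt{1-a^2}Z)]$ multiplies Hermite polynomials of degree $n$ by $a^n$. Nelson's hypercontractivity theorem~\cite{Nelson} states that, for norms relative to $\gamma$,
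\begin{equation}\label{eq:hyper}
\|M_au\|_r\le\|u\|_p\qquad\text{if }1<p\le r\text{ and }a^2\le\frac{p-1}{r-1}.
\end{equation}
For a polynomial $v$ of degree at most two, \eqref{eq:hyper} gives $\|v\|_n\le(n-1)\|v\|_2$ for $n\ge2$. Together with $\|v\|_2\le\|v\|_1^{1/3}\|v\|_4^{2/3}$, this yields
\begin{equation}\label{eq:poly}
\|v\|_n\le9n\|v\|_1,\qquad n\ge2.
\end{equation}

\section{Stability Lemmas}\label{sec:lemmas}

The first lemma is a simple form of Hyers--Ulam stability on an interval.

\begin{lemma}\label{lem:interval}
Let $u:[0,T]\to\R$ be bounded with $u(0)=0$. In the hypotheses below, $x,y$ range over $0\le y\le x$ with $x+y\le T$.
\begin{enumerate}
\item[(a)] If $|u(x+y)-u(x)-u(y)|\le\delta$, then $|u(x)-xu(T)/T|\le3\delta$ on $[0,T]$.
\item[(b)] If $|u(x+y)+u(x-y)-2u(x)-2u(y)|\le\delta$, then $|u(x)-x^2u(T)/T^2|\le3\delta$ on $[0,T]$.
\end{enumerate}
\end{lemma}
\begin{proof}
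Subtract the linear or quadratic function, so that $u(T)=0$, and let $M=\sup|u|$. Use $y=x$ for $x\le T/2$, and $y=T-x$ for $x>T/2$. In (a) this gives $|u(x)|\le(M+\delta)/2$ and then $|u(x)|\le(M+3\delta)/2$. In (b) it gives $|u(x)|\le(M+\delta)/4$ and then $|u(x)|\le3(M+\delta)/4$. In both cases $M\le3\delta$.
\end{proof}

The next lemma is the only source of the logarithm. Its mechanism comes from Banach space theory. Part (a) uses the Gaussian averaging in Kwapie\'n's characterization of Hilbert space~\cite{Kw}, and Brudnyi and Kalton~\cite{BK} obtained closely related logarithmic bounds for linear and quadratic approximation on convex bodies. See~\cite{Passer} for a version of (a) for norms, with a factor of order $d^2$.

\begin{lemma}\label{lem:glue}
Let $\kappa\ge0$.
\begin{enumerate}
\item[(a)] Let $q:\R^d\to[0,\infty)$ be a Borel function with $q(\lambda t)=\lambda^2q(t)$ for real $\lambda$, and suppose that for all $s,t$
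\begin{equation}\label{eq:par}
e^{-\kappa}\big(q(s)+q(t)\big)\le\frac{q(s+t)+q(s-t)}2\le e^{\kappa}\big(q(s)+q(t)\big).
\end{equation}
Then some symmetric matrix $A$ satisfies $e^{-k_d\kappa}q(t)\le t^TAt\le e^{k_d\kappa}q(t)$ for all $t$.
\item[(b)] Let $\ell:\R^d\to\R$ satisfy $\ell(\lambda t)=\lambda\ell(t)$ for real $\lambda$, and $|\ell(s+t)-\ell(s)-\ell(t)|\le\kappa(\|s\|+\|t\|)$ for some norm and all $s,t$. Then some $m\in\R^d$ satisfies $|\ell(t)-m^Tt|\le k_d\kappa\|t\|$ for all $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:glue}.
\end{proof}

We will smooth by adding Gaussian noise, and remove the noise as follows.

\begin{lemma}\label{lem:limit}
Let $f$ be a c.f., and let $\Phi_n$ be the c.f.\ of $\N(m_n,Q_n)$. If $|f(t)e^{-|t|^2/n}-\Phi_n(t)|\le1/4$ for all $t$ and $n\ge1$, then $(m_n,Q_n)$ is bounded.
\end{lemma}
\begin{proof}
On some ball around $0$, independent of $n$, we have $|\Phi_n-1|\le1/2$. There $t^TQ_nt\le2\ln2$ and, by continuity along segments, $|m_n^Tt|<\pi/2$.
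\end{proof}

The remaining lemmas are needed only for the dimension-free results. The first restates the spectral gap theorem of Bourgain and Gamburd.

\begin{lemma}[See {\cite[Thm.~1]{BG}, \cite[Thm.~1.2]{BdS}}]\label{lem:gap}
Let $R_1,R_2\in SO(3)$ have algebraic entries and generate a dense subgroup. There is a constant $C(R_1,R_2)$ such that, for every continuous unitary representation $U$ of $SO(3)$ and every vector $v$,
\[
\sup_{R\in SO(3)}\|U_Rv-v\|\le C(R_1,R_2)\max_{i=1,2}\|U_{R_i}v-v\|.
\]
\end{lemma}
\begin{proof}
The cited theorems state that the average of the translations by $R_1^{\pm1},R_2^{\pm1}$ has norm $1-\eta<1$ on the mean-zero functions in $L^2(SO(3))$. By the Peter--Weyl theorem, the same bound holds in any representation on the orthogonal complement of the invariant vectors. The component $v^\perp$ of $v$ in that complement thus satisfies $\eta\|v^\perp\|\le\max_i\|U_{R_i}v-v\|$. Finally, $\|U_Rv-v\|\le2\|v^\perp\|$.
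\end{proof}

Define two orthogonal projections on the real space $L^2(\R^{2d})$. The range of $\Pi^{\rm rot}$ consists of the $SO(2)$-invariant functions. The range of $\Pi^{\rm dif}$ consists of the functions $\chi(x_+)\sqrt{\phi(x_-)}$, where $x_\pm=(x_1\pm x_2)/\sqrt2$ and $\chi\in L^2(\R^d)$. The following lemma and its proof are due to Bri\"et et al., up to constants and the use of real scalars. So is the idea of applying the two projections in succession.

\begin{lemma}[See {\cite[Secs.~3, 4, 6]{BCWW}}]\label{lem:flow}
Let $\Pi$ be $\Pi^{\rm rot}$ or $\Pi^{\rm dif}$. Let $\psi\in L^2(\R^d)$ be a real unit vector with $\delta:=\|(1-\Pi)\psi^{\otimes2}\|<1/6$. Then there is a real unit vector $\psi_*$ with $\Pi\psi_*^{\otimes2}=\psi_*^{\otimes2}$ and $\|\psi-\psi_*\|\le6\delta$.
\end{lemma}
\begin{proof}
For completeness, see Appendix~\ref{app:flow}.
\end{proof}

The last lemma is a linearized Bernstein theorem in $L^1$.

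\begin{lemma}\label{lem:L1}
Let $x_1,\dots,x_4$ be independent with distribution $\gamma$, and let $(x_1',\dots,x_4')=\sigma(x_1,\dots,x_4)$. For $u\in L^1(\gamma)$ put $F_u=\sum_{i=1}^4\big(u(x_i)-u(x_i')\big)$. Then there is a polynomial $v$ of degree at most two with
\[
\|u-v\|_{L^1(\gamma)}\le C\,\E|F_u|.
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:L1}.
\end{proof}

\section{Stability Theorems}\label{sec:theorems}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove \eqref{eq:main}, since two c.f.s never differ by more than $2$.

\begin{theorem}\label{thm:upper}
Let $d\ge1$ and $\epsilon\ge0$. Let $X_1,X_2$ be independent random vectors in $\R^d$ whose sum and difference are $\epsilon$-dependent. Then there are Gaussian c.f.s $\Phi_1,\Phi_2$ with a common covariance matrix such that
\[
\sup_{t\in\R^d}|f_i(t)-\Phi_i(t)|\le C\epsilon\ln(2d),\qquad i=1,2,
\]
where $C$ is an absolute constant.
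\end{theorem}

\begin{theorem}\label{thm:lower}
For all $d\ge1$ and $\epsilon>0$ there are independent, identically distributed $X_1,X_2$ in $\R^d$ whose sum and difference are $\epsilon$-dependent, and for which every Gaussian c.f.\ $\Phi$ satisfies
\[
\sup_{t\in\R^d}|f_1(t)-\Phi(t)|\ge10^{-3}\min\{1,\epsilon\ln(4d)\}.
\]
\end{theorem}

\begin{theorem}\label{thm:free}
Let $\nu\in\{1,2\}$, let $X_1,X_2$ be independent random vectors in $\R^d$, and put $\epsilon=\rho_\nu(P_{X_+,X_-},P_{X_+}\otimes P_{X_-})$. Then, with an absolute constant $C$,
\begin{equation}\label{eq:free}
\frac\epsilon6\le\inf_{m_1,m_2,Q}\;\max_{i=1,2}\;\rho_\nu\big(X_i,\N(m_i,Q)\big)\le C\epsilon.
\end{equation}
In particular, there are $m_1,m_2,Q$ such that $\rho_2\big(X_i,\N(m_i,Q)\big)^2\le C\,I(X_1+X_2;X_1-X_2)$ for $i=1,2$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:upper}}

We may assume that $\epsilon$ is small. Until Step 6, we also assume that $f_1$ and $f_2$ vanish at infinity.

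\emph{Step 1: Doubling.} This step is from~\cite{KY} and~\cite[Lemma~5]{MK}. Evaluating \eqref{eq:E} at $(t,t)$ and $(t,-t)$ gives
\[
\big|f_1(2t)-f_1(t)^2|f_2(t)|^2\big|\le\epsilon,\qquad\big|f_2(2t)-f_2(t)^2|f_1(t)|^2\big|\le\epsilon.
\]
The two subtracted terms have the same modulus. With $\Lambda(z)=z^2|z|^2$, it follows that for all $t$
\begin{equation}\label{eq:double}
\big||f_1(t)|-|f_2(t)|\big|\le2\epsilon,\qquad|f_i(2t)-\Lambda(f_i(t))|\le5\epsilon.
\end{equation}

\emph{Step 2: A domain adapted to $f_1$.} Set $q(0)=0$ and, for $t\ne0$,
\[
T(t)=\min\{\lambda>0:|f_1(\lambda t)|\le e^{-4}\},\qquad q(t)=\frac4{T(t)^2}.
\]
Then $q>0$ away from $0$, and $q(\lambda t)=\lambda^2q(t)$ for real $\lambda$. The function $q$ is Borel because the sets $\{T\le\lambda\}$ are closed. On the symmetric star-shaped set $K=\{q\le4\}$ we have $|f_1|\ge e^{-4}$, and hence $|f_2|\ge e^{-5}$ by \eqref{eq:double}.

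Let $g_i=-a_i+j\theta_i$ be the logarithm of $f_i$ on $K$ that vanishes at $0$ and is continuous along each ray. The functions $a_i$ are even, the $\theta_i$ are odd, and $a_2=a_1+O(\epsilon)$.

Suppose that $s,t,s+t,s-t\in K$. For $0\le\lambda\le1$, the ratio of the two products in \eqref{eq:E}, evaluated at $(\lambda s,\lambda t)$, is within $e^{18}\epsilon\le1/2$ of $1$. Its continuous logarithm in $\lambda$ is therefore the principal one, and
\[
g_1(s+t)+g_2(s-t)-g_1(s)-g_2(s)-g_1(t)-g_2(-t)=O(\epsilon).
\]
The real part gives
\begin{equation}\label{eq:real}
a_1(s+t)+a_1(s-t)-2a_1(s)-2a_1(t)=O(\epsilon).
\end{equation}
The imaginary part is the sum of $\theta_1(s+t)-\theta_1(s)-\theta_1(t)$, which is symmetric in $(s,t)$, and $\theta_2(s-t)-\theta_2(s)+\theta_2(t)$, which is antisymmetric. Each is therefore $O(\epsilon)$. Replacing $t$ by $-t$ in the second, we obtain
\begin{equation}\label{eq:imag}
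\theta_i(s+t)-\theta_i(s)-\theta_i(t)=O(\epsilon),\qquad i=1,2.
\end{equation}

\emph{Step 3: Approximation on each line.} Define $\ell_i(t)=\theta_i(T(t)t)/T(t)$ and $\ell_i(0)=0$. Then $\ell_i(\lambda t)=\lambda\ell_i(t)$ for real $\lambda$. Apply Lemma~\ref{lem:interval} to $x\mapsto a_1(xt)$ and $x\mapsto\theta_i(xt)$ on $[0,T(t)]$, using \eqref{eq:real}, \eqref{eq:imag} and $a_1(T(t)t)=4$. This gives
\begin{equation}\label{eq:ray}
a_i=q+O(\epsilon),\qquad\theta_i=\ell_i+O(\epsilon)\qquad\text{on }K.
\end{equation}
Let $\Psi_i=\exp(j\ell_i-q)$. By \eqref{eq:ray}, there is an absolute constant $B\ge10$ with $|f_i-\Psi_i|\le B\epsilon$ on $K$. We may assume $B\epsilon\le1/8$.

Suppose this bound holds on $\{q\le4^n\}$ for some $n\ge1$, and let $4^{n-1}<q(t)\le4^n$. Then $|\Psi_i(t)|\le e^{-1}$ and $|f_i(t)|\le1/2$. On the disc $|z|\le1/2$, the map $\Lambda(z)=z^3\bar z$ has Lipschitz constant at most $1/2$. Since $\Psi_i(2t)=\Lambda(\Psi_i(t))$, \eqref{eq:double} gives
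\[
|f_i(2t)-\Psi_i(2t)|\le\tfrac12B\epsilon+5\epsilon\le B\epsilon.
\]
The bound thus holds on $\{q\le4^{n+1}\}$, and by induction
\begin{equation}\label{eq:lines}
|f_i-\Psi_i|\le B\epsilon\qquad\text{on }\R^d.
\end{equation}

\emph{Step 4: Relations between lines.} Let $q(s)+q(t)=1$. Inserting \eqref{eq:lines} into \eqref{eq:E} and taking moduli gives
\[
|e^{-q(s+t)-q(s-t)}-e^{-2}|\le(6B+1)\epsilon,
\]
so $q(s+t)+q(s-t)=2+O(\epsilon)$. In particular $s,t,s\pm t\in K$, and \eqref{eq:imag} and \eqref{eq:ray} give $\ell_i(s+t)-\ell_i(s)-\ell_i(t)=O(\epsilon)$. By homogeneity, there is a $\kappa=O(\epsilon)$ such that, for all $s,t$, both \eqref{eq:par} and
\begin{equation}\label{eq:quasi}
|\ell_i(s+t)-\ell_i(s)-\ell_i(t)|\le\kappa\sqrt{q(s)+q(t)}
\end{equation}
hold.

\emph{Step 5: One Gaussian for all lines.} If $k_d\kappa>1$, the theorem is trivial. Otherwise let $A$ be the matrix from Lemma~\ref{lem:glue}(a). It is positive definite, and the norm $\|t\|=(t^TAt)^{1/2}$ satisfies $q(t)\le e\|t\|^2$. By \eqref{eq:quasi} and Lemma~\ref{lem:glue}(b), there are $m_1,m_2$ with $|\ell_i(t)-m_i^Tt|\le\sqrt e\,k_d\kappa\|t\|$.

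Let $\Phi_i$ be the c.f.\ of $\N(m_i,2A)$. Using \eqref{eq:exp} and $xe^{-x^2}\le(2e)^{-1/2}$, we get
\[
|\Psi_i(t)-\Phi_i(t)|\le\big|e^{-q(t)}-e^{-\|t\|^2}\big|+e^{-\|t\|^2}|\ell_i(t)-m_i^Tt|\le2k_d\kappa.
\]
With \eqref{eq:lines}, this gives $|f_i-\Phi_i|\le B\epsilon+2k_d\kappa\le C\epsilon\ln(2d)$.

\emph{Step 6: General c.f.s.} The c.f.s $f_i(t)e^{-|t|^2/n}$ vanish at infinity. They satisfy \eqref{eq:E}, because both products in \eqref{eq:E} are multiplied by the same factor in $(0,1]$. Steps 1--5 give Gaussian approximations with error at most $C\epsilon\ln(2d)$ for each $n$. If this number exceeds $1/4$, the theorem is trivial after multiplying $C$ by $8$. Otherwise Lemma~\ref{lem:limit} lets us pass to a pointwise limit along a subsequence. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $\beta=\min\{\epsilon,1/\ln(4d)\}<1$ and $\alpha=2-\beta$. Give $X_1$ and $X_2$ independent symmetric $\alpha$-stable coordinates, so that
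\[
f_1(t)=f_2(t)=e^{-q(t)},\qquad q(t)=\sum_{k=1}^d|t_k|^\alpha.
\]
For real $x,y$ we have $|x+y|^\alpha+|x-y|^\alpha\le2(x^2+y^2)^{\alpha/2}\le2(|x|^\alpha+|y|^\alpha)$. Applying this to $(x,y)$ and to $(x+y,x-y)$ gives Clarkson's inequalities
\[
2^{-\beta}\big(2q(s)+2q(t)\big)\le q(s+t)+q(s-t)\le2q(s)+2q(t).
\]
By \eqref{eq:exp}, the left-hand side of \eqref{eq:E} is at most $\beta(\ln2)/e<\epsilon$.

Now let $\Phi$ be a Gaussian c.f.\ with $|\Phi(t)|=e^{-t^TAt}$, and put $\eta=2e^4\sup|f_1-\Phi|$. If $\eta\ge1$, we are done. Otherwise, whenever $q(t)\le4$ we have $|e^{q(t)-t^TAt}-1|\le\eta/2$, and hence $|t^TAt-q(t)|\le\eta$.

Taking $t=2e_k$ and summing over $k$ gives $\operatorname{tr}A\le2^{-\beta}d(1+\eta)$. Taking $t=d^{-1/\alpha}(\pm1,\dots,\pm1)^T$ and averaging over the signs gives $d^{-2/\alpha}\operatorname{tr}A\ge1-\eta$. Therefore
\[
\frac{1+\eta}{1-\eta}\ge2^\beta d^{\beta/\alpha}\ge(4d)^{\beta/2},
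\]
and so
\[
\eta\ge\tanh\Big(\frac\beta4\ln(4d)\Big)\ge\frac\beta8\ln(4d)=\frac18\min\{1,\epsilon\ln(4d)\}.
\]
The theorem follows because $16e^4<10^3$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:free}}

Let $(X_1',X_2')$ be an independent copy of $(X_1,X_2)$, and define
\begin{equation}\label{eq:SD}
S_i=\frac{X_i+X_i'}{\sqrt2},\qquad D_i=\frac{X_i-X_i'}{\sqrt2},\qquad i=1,2.
\end{equation}
We isolate the following statement, which is used again in Sec.~\ref{sec:epi}.

\begin{proposition}\label{prop:swap}
Let $X_1,X_2$ be independent, let $\nu\in\{1,2\}$, and suppose that
\begin{equation}\label{eq:swap}
\rho_\nu\big((S_1,D_1,S_2,D_2),(S_1,D_2,S_2,D_1)\big)\le\epsilon.
\end{equation}
Then there are $m_1,m_2,Q$ with $\rho_\nu(X_i,\N(m_i,Q))\le C\epsilon$ for $i=1,2$.
\end{proposition}

The proposition implies the upper bound in \eqref{eq:free}. Indeed, the distribution of $(X_+,X_-,X_+',X_-')$ is within $2\epsilon$ of a product distribution that is invariant under exchanging $X_-$ and $X_-'$. This exchange fixes $S_1,S_2$ and exchanges $D_1,D_2$. Hence \eqref{eq:swap} holds with $4\epsilon$ in place of $\epsilon$. The mutual information bound then follows from \eqref{eq:compare}.

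For the lower bound, suppose each $X_i$ is within $\eta$ of $\N(m_i,Q)$. Then $P_{X_+,X_-}$ is within $2\eta$ of a product distribution, and each of its marginals is within $2\eta$ of the corresponding factor. Hence $\epsilon\le6\eta$.

\begin{proof}[Proof of Proposition~\ref{prop:swap}]
We may assume that $\epsilon$ is small. Adding independent $\N(0,(2/n)I_d)$ noise to $X_1,X_2$ adds independent, identically distributed noise to $S_1,D_1,S_2,D_2$, and so preserves \eqref{eq:swap}. By \eqref{eq:compare}, Lemma~\ref{lem:limit} and lower semicontinuity, it suffices to treat $X_i$ with densities $p_i$.

\emph{Step 1: An approximate reflection symmetry.} Taking marginals in \eqref{eq:swap} gives
\begin{equation}\label{eq:marg}
\rho_\nu(P_{S_1,D_1},P_{S_1}\otimes P_{D_2})\le\epsilon,\quad\rho_\nu(P_{S_2,D_2},P_{S_2}\otimes P_{D_1})\le\epsilon,\quad\rho_\nu(D_1,D_2)\le\epsilon.
\end{equation}
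Let $W=(W_1,\dots,W_4)$ consist of independent copies of $X_i$. The reflection $\sigma$ exchanges $W_1+W_2$ with $W_3+W_4$, and fixes $W_1-W_2$ and $W_3-W_4$. By \eqref{eq:marg}, the joint distribution of these four vectors is within $2\epsilon$ of one that is invariant under the exchange. Hence
\begin{equation}\label{eq:refl}
\rho_\nu(\sigma W,W)\le4\epsilon.
\end{equation}

\emph{Step 2: From one reflection to all rotations.} Let $\nu=2$, and put $v=(\sqrt{p_1})^{\otimes6}$. In $\R^6$ consider the unit vectors
\[
a=\frac{e_1-e_2}{\sqrt2},\qquad b=\frac{e_3-e_4}{\sqrt2},\qquad r=\frac{e_1+e_3-e_5-e_6}2,
\]
which span a three-dimensional space $V$. The reflections $\sigma_a,\sigma_b$ permute coordinates and so fix $v$. By \eqref{eq:refl}, $\|U_{\sigma_r}v-v\|\le4\epsilon$. Thus $R_1=\sigma_a\sigma_r$ and $R_2=\sigma_b\sigma_r$ move $v$ by at most $4\epsilon$.

Both $R_1$ and $R_2$ are rotations of $V$ that fix $V^\perp$ pointwise. Their entries are algebraic in the orthonormal basis of $V$ obtained from $a,b,r$ by the Gram--Schmidt process. Since $a^Tr=b^Tr=1/\sqrt8$, both rotation angles have cosine $-3/4$. As $-3/2$ is not an algebraic integer, both rotations have infinite order. Their axes differ, so the closed group they generate contains two distinct circle subgroups and equals $SO(V)$.

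Lemma~\ref{lem:gap}, applied to this fixed pair, gives $\|U_Rv-v\|\le C\epsilon$ for all $R\in SO(V)$. Take $R$ to be a rotation of the plane spanned by $a$ and $b$. The components along $a$ and $b$ of six independent copies of $X_1$ are two independent copies of $D_1$. Let $\chi$ be the square root of the density of $D_1$. By data processing, every element of $SO(2)$ moves $\chi^{\otimes2}$ by at most $C\epsilon$. Averaging over $SO(2)$ yields
\[
\|(1-\Pi^{\rm rot})\chi^{\otimes2}\|\le C\epsilon.
\]

\emph{Step 3: The Hellinger bound.} Lemma~\ref{lem:flow} gives a unit vector $\chi_*$ within $C\epsilon$ of $\chi$ such that $\chi_*^{\otimes2}$ is rotation invariant. By Theorem~\ref{thm:B}, $\chi_*^2$ is a Gaussian density. It is even, by invariance under the rotation by $\pi$, and so it is the density of some nondegenerate $\N(0,Q)$. Since $\chi\ge0$, we have $\||\chi_*|-\chi\|\le\|\chi_*-\chi\|$, and thus $\rho_2(D_1,\N(0,Q))\le C\epsilon$.

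Change coordinates linearly so that $Q=I_d$. By \eqref{eq:marg}, $P_{S_i,D_i}$ is within $C\epsilon$ of $P_{S_i}\otimes\gamma$ for $i=1,2$. Hence $\|(1-\Pi^{\rm dif})(\sqrt{p_i})^{\otimes2}\|\le C\epsilon$, and Lemma~\ref{lem:flow} gives a unit vector $\psi_*$ within $C\epsilon$ of $\sqrt{p_i}$. Two independent vectors with density $\psi_*^2$ have an independent sum and difference, and their normalized difference has distribution $\gamma$. By Theorem~\ref{thm:B}, $\psi_*^2$ is the density of some $\N(m_i,I_d)$. This proves the case $\nu=2$.

\emph{Step 4: The total variation bound.} Let $\nu=1$. By \eqref{eq:compare} and the case $\nu=2$, each $X_i$ is within $O(\sqrt\epsilon)$ in $\rho_1$ of a nondegenerate Gaussian. Fix $i$. Since $\sigma$ fixes $(1,1,1,1)^T$, the bound \eqref{eq:refl} is invariant under invertible affine maps of $X_i$. We may therefore write $p_i=(1+u)\phi$ with $\|u\|_1=O(\sqrt\epsilon)$, where norms are now relative to $\gamma$.

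In the notation of Lemma~\ref{lem:L1}, \eqref{eq:refl} says that
\[
\E\Big|\prod_{k=1}^4\big(1+u(x_k)\big)-\prod_{k=1}^4\big(1+u(x_k')\big)\Big|\le4\epsilon.
\]
Expand the products. By independence, every term with at least two factors $u$ has $L^1$ norm $O(\epsilon)$. Thus $\E|F_u|=O(\epsilon)$, and Lemma~\ref{lem:L1} gives a polynomial $w$ of degree at most two with $\|u-w\|_1=O(\epsilon)$. Then $\|w\|_1=O(\sqrt\epsilon)$, and \eqref{eq:poly} gives
\[
\|e^w-1-w\|_1\le\sum_{n\ge2}\frac{(9n\|w\|_1)^n}{n!}\le\sum_{n\ge2}(9e\|w\|_1)^n=O(\epsilon).
\]
Hence $\int|p_i-e^w\phi|=O(\epsilon)$. The function $e^w\phi$ is integrable with integral $1+O(\epsilon)$, so after normalization it is a Gaussian density.

In the original coordinates, we have found $m_i,Q_i$ with $\rho_1(X_i,\N(m_i,Q_i))=O(\epsilon)$. It follows that $\rho_1(D_i,\N(0,Q_i))=O(\epsilon)$, and \eqref{eq:marg} gives $\rho_1(\N(0,Q_1),\N(0,Q_2))=O(\epsilon)$. We may therefore replace $Q_2$ by $Q_1$.
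\end{proof}

\subsection{Discussion}

\subsubsection{The Logarithm}
Theorem~\ref{thm:upper} with $d=1$ shows that every projection $t^TX_i$ is within $C\epsilon$ of a Gaussian in the c.f.\ metric. Theorem~\ref{thm:lower} shows that these Gaussians need not be projections of one vector. Heavy tails are not the cause. Conditioning the stable vectors on a large cube, and then adding weak Gaussian noise, changes their c.f.s by an arbitrarily small amount in the uniform metric.

\subsubsection{Dependent Inputs}
If $X_1,X_2$ are $\delta$-dependent rather than independent, then \eqref{eq:E} holds with $\epsilon+3\delta$. The proof of Theorem~\ref{thm:upper} uses only \eqref{eq:E}, so it gives the bound $C(\epsilon+3\delta)\ln(2d)$. This strengthens \cite[Thm.~12]{MK} in the same way.

\subsubsection{Informational Divergence}
One cannot replace $\rho_2^2$ by divergence in the last claim of Theorem~\ref{thm:free}; compare the mixture example in~\cite{CFP}. Let $X_i=Z_i+LB_i$, with independent standard Gaussian $Z_i$ and Bernoulli $B_i$ of parameter $\alpha$. Then $I(X_+;X_-)\le2H(B_1)$, which is small for small $\alpha$. The divergence of $X_1$ from every Gaussian is at least $\frac12\ln(1+\alpha(1-\alpha)L^2)-H(B_1)$, which is unbounded in $L$.

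\subsubsection{More Summands}
No distribution-free bound of our type holds for three summands. Let $X_1,X_2$ be standard Gaussian scalars and let $X_3=\pm\tau$ with equal probabilities, all independent. The forms $X_1+X_2+X_3$ and $X_1-X_2+2X_3$ are $O(\tau)$-dependent. Yet $f_{X_3}(t)=\cos(\tau t)$ is at distance at least $1/2$ from every Gaussian c.f. The constants in~\cite{MK2} must therefore depend on the distributions.

\section{Soft Doubling for the Entropy Power Inequality}\label{sec:epi}

For independent $X_1,X_2$ with finite differential entropies, the entropy power inequality with equal weights states that
\[
\delta:=h(X_+)-\tfrac12h(X_1)-\tfrac12h(X_2)\ge0;
\]
see \cite[Thm.~1.3]{EGK} for this generality. Stability fails in divergence and in quadratic Wasserstein distance~\cite{CFP}, although quantitative bounds are known for log-concave vectors~\cite{EM}. El Fartass, Gavalakis and Kontoyiannis \cite[Thm.~1.4]{EGK} recently proved qualitative stability in total variation for each fixed $d$. Combining the doubling argument of~\cite{GN} with Proposition~\ref{prop:swap} gives a rate that is uniform in $d$.

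\begin{theorem}\label{thm:epi}
Let $X_1,X_2$ be independent random vectors in $\R^d$ with finite differential entropies. Then there are $m_1,m_2,Q$ such that, with an absolute constant $C$,
\[
\tfrac14\rho_1\big(X_i,\N(m_i,Q)\big)^2\le\rho_2\big(X_i,\N(m_i,Q)\big)^2\le C\delta,\qquad i=1,2.
\]
\end{theorem}
\begin{proof}
Assume $\delta<\infty$. With the notation \eqref{eq:SD}, put $S=(S_1,S_2)$, $S_+=(S_1+S_2)/\sqrt2$ and $D_\pm=(D_1\pm D_2)/\sqrt2$.

We first check that all entropies below are finite. Adding an independent vector does not decrease entropy, and $h(U+V+W)+h(V)\le h(U+V)+h(V+W)$ for independent vectors~\cite{KM}. Two applications of this inequality show that $h(X_1+X_2+X_1'+X_2')<\infty$. Hence $h(S_+)$, $h(S_1)$ and $h(S_2)$ are finite. By the chain rule, so are $h(D_i|S_i)$ and $h(D_+|S_+)$. Finally, $h(D_+|S)$ lies between $h(D_+|S,D_2)$ and $h(D_+|S_+)$.

The pair $(S_+,D_+)$ is an orthogonal transform of $(X_+,X_+')$. The entropy power inequality for $S_1,S_2$ thus gives
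\[
2h(X_+)=h(S_+)+h(D_+|S_+)\ge\tfrac12h(S_1)+\tfrac12h(S_2)+h(D_+|S).
\]
Also, $2h(X_i)=h(S_i)+h(D_i|S_i)$. Given $S$, the vectors $D_1,D_2$ are independent and each is symmetric about $0$. Hence $h(D_-|S)=h(D_+|S)$, and
\[
2\delta\ge h(D_+|S)-\tfrac12h(D_1,D_2|S)=\tfrac12I(D_+;D_-|S).
\]
By \eqref{eq:compare}, the distribution of $(S,D_+,D_-)$ is within $2\sqrt\delta$ of $P_SP_{D_+|S}P_{D_-|S}$ in $\rho_2$. The latter distribution is invariant under $D_-\mapsto-D_-$, which exchanges $D_1$ and $D_2$. So \eqref{eq:swap} holds with $\nu=2$ and $\epsilon=4\sqrt\delta$. Proposition~\ref{prop:swap} and \eqref{eq:compare} complete the proof.
\end{proof}

The rate is optimal. For $X_1\sim\N(0,1)$ and $X_2\sim\N(0,1+x)$, all three quantities in the theorem have order $x^2$ as $x\to0$, for the best choice of $m_1,m_2,Q$.

\section{Conclusions}\label{sec:concl}

The stability of Bernstein's theorem was determined up to absolute constants in three metrics. The worst-case distance has order $\min\{1,\epsilon\ln(2d)\}$ in the c.f.\ metric, and order $\epsilon$ in total variation and Hellinger distance. Several questions are left open.
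\begin{itemize}
\item We did not optimize the absolute constants. Those in Theorems~\ref{thm:free} and~\ref{thm:epi} involve the non-explicit spectral gap of Lemma~\ref{lem:gap}.
\item We assumed \eqref{eq:E} on all of $\R^d$, and did not treat the version on a bounded set in \cite[Thm.~9]{MK}.
\item Our proofs use the rotation by $\pi/4$. Other angles, and unequal weights in Theorem~\ref{thm:epi}, are not covered.
\end{itemize}

\appendices

\section{Proof of Lemma~\ref{lem:glue}}\label{app:glue}

We use the following alternative. Consider a system of inequalities $\langle z,v_\iota\rangle\le b_\iota$ for $z\in\R^N$, in which some finite subsystem has a bounded solution set. If the system has no solution, then by compactness and Helly's theorem some $N+1$ or fewer of the inequalities have no common solution. By Farkas' lemma, there are then nonnegative weights $w_\iota$ on these inequalities with $\sum w_\iota v_\iota=0$ and $\sum w_\iota b_\iota<0$. Write $k=k_d$.

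(a) Let $\xi_1,\xi_2,\dots$ be independent standard Gaussian scalars. For any $n\ge0$ and any list of at most $2^n$ vectors $x_i$, we claim that
\begin{equation}\label{eq:avg}
e^{-n\kappa}\sum_iq(x_i)\le\E\Big[q\Big(\sum_i\xi_ix_i\Big)\Big]\le e^{n\kappa}\sum_iq(x_i).
\end{equation}
For $n=0$ this follows from homogeneity. For the induction step, split the sum into parts $Y,Y'$ with at most $2^{n-1}$ terms each. The vectors $Y+Y'$ and $Y-Y'$ have the same distribution. By \eqref{eq:par}, $\E[q(Y+Y')]$ is therefore within a factor $e^\kappa$ of $\E[q(Y)]+\E[q(Y')]$, which proves \eqref{eq:avg}.

Now consider the following system for a symmetric matrix $A$, so that $N=d(d+1)/2$:
\[
y^TAy\le e^{k\kappa}q(y),\qquad-x^TAx\le-e^{-k\kappa}q(x),\qquad x,y\in\R^d.
\]
The inequalities for the vectors $e_i$ and $e_i+e_l$ bound $A$. Suppose there is no solution. Absorbing the weights by homogeneity, the alternative gives at most $N+1\le2^k$ vectors $x_i,y_l$ with
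\[
\sum_ix_ix_i^T=\sum_ly_ly_l^T,\qquad e^{k\kappa}\sum_lq(y_l)<e^{-k\kappa}\sum_iq(x_i).
\]
The first relation says that $\sum_i\xi_ix_i$ and $\sum_l\xi_ly_l$ have the same distribution. The second relation then contradicts \eqref{eq:avg}.

(b) The same splitting and the triangle inequality show that any list of at most $2^n$ vectors satisfies
\[
\Big|\ell\Big(\sum_ix_i\Big)-\sum_i\ell(x_i)\Big|\le n\kappa\sum_i\|x_i\|.
\]
Consider the system $m^Tx\le\ell(x)+k\kappa\|x\|$, $x\in\R^d$, in which the vectors $\pm e_i$ bound $m$. If there is no solution, then some list of at most $d+1\le2^k$ vectors has $\sum_ix_i=0$ and $\sum_i\ell(x_i)<-k\kappa\sum_i\|x_i\|$. This is a contradiction. A solution $m$ satisfies the claim, as one sees by using both $x=t$ and $x=-t$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:flow}}\label{app:flow}

Both projections commute with exchanging $x_1$ and $x_2$. Let $\Pi_{12},\Pi_{13},\Pi_{23}$ act as $\Pi$ on the indicated arguments of a function in $L^2(\R^{3d})$, and let $\Sigma$ be their sum. We first show that
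\begin{equation}\label{eq:spec}
\operatorname{spec}(\Sigma)\subseteq[0,7/4]\cup\{3\}.
\end{equation}
Consider three unit vectors whose pairwise inner products all equal $a$. The nonzero eigenvalues of the sum of the projections onto them are among $1+2a$ and $1-a$. It thus suffices to decompose $\Sigma$ into such blocks, with $a=1$ or $-1/2\le a\le3/8$, and a zero block.

For $\Pi^{\rm rot}$ this is the spectral gap of Kac's walk with three particles~\cite{CCL}. Decompose $L^2(\R^{3d})$ into irreducible representations of $SO(3)$. On a copy of the spherical harmonics of degree $l$, the three operators project onto the zonal harmonics about the coordinate axes. Here $a=P_l(0)$, where $P_l$ is the Legendre polynomial. This number is $1$ for $l=0$, zero for odd $l$, and $(-1)^n\binom{2n}n4^{-n}\in[-1/2,3/8]$ for $l=2n\ge2$.

For $\Pi^{\rm dif}$, use the coordinate $\bar x=(x_1+x_2+x_3)/\sqrt3$ and the subspace $\{x_1+x_2+x_3=0\}$. Dividing by the square root of the standard Gaussian density on that subspace identifies $L^2(\R^{3d})$ with $L^2(d\bar x)\otimes L^2(\N(0,I_{2d}))$. The operator $\Pi_{12}$ becomes conditional expectation on the second factor given $y_3=(x_1+x_2-2x_3)/\sqrt6$, and similarly for the other two. The vectors $y_1,y_2,y_3$ are standard Gaussian with pairwise cross-covariance $-I_d/2$. For each orthonormal Hermite polynomial $h_\mu$, the functions $h_\mu(y_1),h_\mu(y_2),h_\mu(y_3)$ span a block with $a=(-1/2)^{|\mu|}$. Different blocks are orthogonal, and $\Sigma$ vanishes on the complement of their sum. This proves \eqref{eq:spec}.

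For any real $\psi\in L^2(\R^d)$, define
\[
w=(1-\Pi)\psi^{\otimes2},\qquad\mathcal E=\|w\|^2,\qquad g(x)=\int w(x,y)\psi(y)\,dy.
\]
Since $w$ is symmetric, the gradient of $\mathcal E$ is $4g$, and $\langle g,\psi\rangle=\mathcal E$. For $H=3-\Sigma$, expanding gives
\[
\langle\psi^{\otimes3},H\psi^{\otimes3}\rangle=3\mathcal E\|\psi\|^2,\qquad\|H\psi^{\otimes3}\|^2=3\mathcal E\|\psi\|^2+6\|g\|^2.
\]
By \eqref{eq:spec} we have $H^2\succeq\frac54H$, and so $\|g\|^2\ge\mathcal E\|\psi\|^2/8$.

Run the flow $\dot\psi=-g$ from the given unit vector. It exists for all time, since $g$ is Lipschitz on bounded sets and $\|\psi\|$ is nonincreasing. It is stationary once $\mathcal E=0$. While $\|\psi\|\ge1/2$ and $\mathcal E>0$, we have $\|g\|\ge\sqrt{\mathcal E}/6$, and hence
\[
\dot{\mathcal E}=-4\|g\|^2\le-\frac{\mathcal E}9,\qquad-\frac{d}{dt}\sqrt{\mathcal E}=\frac{2\|g\|^2}{\sqrt{\mathcal E}}\ge\frac{\|\dot\psi\|}3.
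\]
The path therefore has length at most $3\delta<1/2$, so $\|\psi\|$ stays above $1/2$ for all time. The flow converges to a vector with $\mathcal E=0$ at distance at most $3\delta$ from its starting point. Normalizing this vector at most doubles the distance. \hfill$\square$

\section{Proof of Lemma~\ref{lem:L1}}\label{app:L1}

Norms are relative to $\gamma$. Let $\mathcal Q$ be the space of polynomials of degree at most two. The map $\sigma$ preserves $\sum_ix_i$ and $\sum_ix_ix_i^T$, so $F_v=0$ for $v\in\mathcal Q$. If $u\in\mathcal Q$, there is nothing to prove. Otherwise, after subtracting a best approximation and rescaling, we may assume that
\[
\|u\|_1=\min_{v\in\mathcal Q}\|u-v\|_1=1.
\]
Let $\delta>\E|F_u|$. It suffices to show that $\delta\ge c$.

We first bound the tail of $u$ by a good-$\lambda$ argument. The cross-covariances of $x_1$ with $x_1',x_2',x_3',x_4'$ are $\frac12,-\frac12,\frac12,\frac12$ times $I_d$, and those with $x_2,x_3,x_4$ vanish. Let $y$ be any of these seven vectors. H\"older's inequality and \eqref{eq:hyper} with $(p,r)=(3/2,3)$ give
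\[
\Pr[x_1\in\mathcal B,\;y\in\mathcal B]\le\gamma(\mathcal B)^{4/3}
\]
for every Borel set $\mathcal B$. If $|u(x_1)|>\lambda$ and $|F_u|\le\lambda/8$, then $|u(y)|>\lambda/8$ for one of the seven vectors. Taking $\mathcal B=\{|u|>\lambda/8\}$, which has measure at most $8/\lambda$, we get
\[
\gamma(|u|>\lambda)\le\Pr[|F_u|>\lambda/8]+7(8/\lambda)^{4/3}.
\]
Let $b$ be $u$ clipped to the interval $[-\delta^{-3},\delta^{-3}]$. Integrating over $\lambda>\delta^{-3}$ gives
\begin{equation}\label{eq:clip}
\|u-b\|_1\le8\delta+336\delta=344\delta.
\end{equation}

Next, put $L=3M_{1/2}+M_{-1/2}-3M_0$ and $w=b-Lb$. The cross-covariances above show that $w(x_1)=\E[F_b\mid x_1]$. Hence $\|w\|_\infty\le8\delta^{-3}$, and $\|w\|_1\le\delta+8\|u-b\|_1=O(\delta)$ by \eqref{eq:clip}. Using \eqref{eq:hyper} with $(p,r)=(5/4,2)$, we obtain
\[
\|Lw\|_2\le7\|w\|_{5/4}\le7\|w\|_1^{4/5}\|w\|_\infty^{1/5}=O(\delta^{1/5}).
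\]
On Hermite polynomials of degree $n\ge3$, the operator $L$ has eigenvalue $3\cdot2^{-n}+(-2)^{-n}\in[0,1/4]$. Let $v$ be the orthogonal projection of $Lb$ onto $\mathcal Q$. Since $(1-L)Lb=Lw$, we have $\|Lb-v\|_2\le\frac43\|Lw\|_2$. Finally, $u=(u-b)+w+Lb$, and so
\[
1\le\|u-v\|_1\le\|u-b\|_1+\|w\|_1+\|Lb-v\|_2=O(\delta+\delta^{1/5}).
\]
Thus $\delta\ge c$. \hfill$\square$

\end{document}
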